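# Strong conflict-free colouring of intervals is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhannya and Narayanaswamy (arXiv:1707.05071, Theorem 5) claim that an optimal $k$-strong conflict-free colouring of an interval hypergraph can be found in polynomial time. We set out to simplify their proof. We give no such proof, because the claim is false unless P = NP. Their rounding step fails on an instance with eight points, and the problem is NP-complete when $k$ is part of the input, as it is in their algorithm. Fixing $k$ does not help: for every fixed $k\ge1$, the Exponential Time Hypothesis rules out running time $n^{o(\log n)}$. This matches the known quasipolynomial algorithm. Both lower bounds come from one elementary construction.

## 1. Introduction

An *interval hypergraph* $H$ consists of points $1,\dots,n$ and a family of intervals of these points, called *edges*. A colouring with $q$ colours is a map $C:\{1,\dots,n\}\to\{0,1,\dots,q\}$. As in [3, 5], the value $0$ means "uncoloured" and does not count as a colour. We write $C(S)$ for the set of non-zero colours on a set $S$.

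A *witness* of an interval $I$ is a coloured point of $I$ whose colour occurs nowhere else in $I$. The colouring is *$k$-strong conflict-free* ($k$-SCF) if every edge $I$ has at least $\min\{|I|,k\}$ witnesses. Let $\chi^k(H)$ be the least number of colours in such a colouring.

### Previous results

For $k=1$, Katz, Lev-Tov and Morgenstern [11] gave a 4-approximation. Cheilaris and Smorodinsky [2] gave a 2-approximation and an exact algorithm running in time $n^{O(\log n)}$. Gargano and Rescigno [9] gave a $(5-2/k)$-approximation for $k\ge2$. The joint paper [1] also gives an exact quasipolynomial algorithm for polylogarithmic $k$. These works left the complexity of the problem open.

Dhannya and Narayanaswamy then stated the following.

> **Claim** ([3, Theorem 5]). The $k$-SCF colouring problem in interval hypergraphs can be solved in polynomial time.

Their algorithm takes both $H$ and $k$ as input. It uses the Strong Perfect Graph Theorem, the ellipsoid method and a rounding procedure. The case $k=1$ also appears in [4, 5] and is still used as a subroutine, for example in [13]. We know of no earlier refutation.

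### New results

**Theorem 1.** Given an interval hypergraph $H$ and an integer $k$, it is NP-complete to decide whether $\chi^k(H)\le2k$. Consequently, the Claim holds if and only if P = NP.

**Theorem 2.** Fix any $k\ge1$.

1. Deciding whether $\chi^k(H)\le q$ is W[1]-hard with parameter $q$.
2. Under the Exponential Time Hypothesis (ETH), there is an $\varepsilon>0$ such that $\chi^k(H)$ cannot be computed in time $O(n^{\varepsilon\log_2 n})$.

Thus even the case $k=1$ of the Claim would imply FPT = W[1] and refute ETH.

Section 2 shows, without any complexity assumption, that the proof in [3] is incorrect. Section 3 contains the main construction, and Section 4 deduces both theorems. Section 5 gives a short proof of the known upper bound that Theorem 2 matches.

We use only three outside facts:

- 3-SAT is NP-complete.
- Clique is W[1]-hard when parameterized by the clique size [6].
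- Under ETH, there is a $\delta>0$ such that 3-SAT with $\mu$ clauses cannot be solved in time $O(2^{\delta\mu})$ [10].

## 2. The rounding step fails on eight points

The *conflict graph* of [3] has a node $(I,u)$ for each edge $I$ and each $u\in I$. Nodes $(I,u)$ and $(J,v)$ are adjacent when $u\ne v$ and at least one of $I,J$ contains both $u$ and $v$. For $k=1$, the linear program in [3, Section 4.2] asks for values $x_{I,u}\in[0,1]$ with

$$\sum_{u\in I}x_{I,u}=1\quad\text{for every edge }I,\qquad\qquad \sum_{(I,u)\in Q}x_{I,u}\le q .$$

Here $Q$ ranges over the maximal cliques that involve at least two different edges of $H$. Lemmas 5 and 6 of [3] assert that, for the least feasible integer $q$, a fractional solution can be rounded to a feasible $0/1$ solution.

**Proposition 3.** Let $H$ consist of all intervals on eight points. For $q=3$, the program is feasible but has no $0/1$ solution.

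*Proof.* Put $x_{I,u}=1/|I|$. The $s$ nodes of a clique lie at $s$ distinct points. If $s\ge2$, the leftmost and rightmost nodes are adjacent, so the interval of one of them contains all $s$ points. That node has weight at most $1/s$. Deleting it and repeating shows that the clique has weight at most
$$1+\tfrac12+\dots+\tfrac18=\tfrac{761}{280}<3 .$$

A $0/1$ solution selects one point $u(I)$ in each interval $I$. Let $I_1$ be the whole line. For $t=1,2,3$, choose an interval $I_{t+1}\subseteq I_t\setminus\{u(I_t)\}$ of length $|I_t|/2$. The four nodes $(I_t,u(I_t))$ are pairwise adjacent. Any maximal clique containing them has weight at least $4$. ∎

So no rounding procedure can have the asserted property.

## 3. The encoding

An *arc* of $\mathbb Z_N$ is a set $\{x,x+1,\dots,x+\ell-1\}$ with $1\le\ell<N$. It has a first and a last element, and its complement is an arc.

An *arc system* consists of integers $r\ge2$ and $1\le k\le N$, together with $m\ge1$ constraints $(a,A,b,B)$. In each constraint, $a$ and $b$ are distinct elements of $\{0,\dots,r-1\}$, and $A,B$ are arcs with $|A|+|B|\ge k$. A *solution* is a list of $k$-element sets $X_0,\dots,X_{r-1}\subseteq\mathbb Z_N$ such that every constraint satisfies

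$$|X_a\cap A|+|X_b\cap B|\ge k. \tag{1}$$

**Theorem 4.** From an arc system one can construct an interval hypergraph $H$ on $n\le mN(4k+4)^{2r}$ points, in time polynomial in this bound, such that the system has a solution if and only if $\chi^k(H)\le rk$.

We divide the line into zones, each meant to carry a periodic copy of one set $X_c$. The edges will force each relevant zone to use only $k$ colours, each of them repeatedly. An edge can then have witnesses only in its two end zones, and this lets it test (1).

### 3.1 Construction

Put
$$K=2k+2,\qquad M=2K,\qquad R=M^{r-1},\qquad L=(3m+1)R .$$

**Zones and letters.** The line is a concatenation of intervals $Z_z$, called *zones*, indexed from left to right by the integers $-R\le z<(L+2)R$. Each zone has length at least $KN$ and less than $(K+1)N$. The exact lengths are chosen below.

Zone $z$ has a *letter* $w(z)$. This is the least $j\in\{0,\dots,r-2\}$ for which $\lfloor z/M^j\rfloor$ is even, or $r-1$ if there is no such $j$. Since $M$ is even, $w(z)$ is the number of trailing odd digits of $z\bmod R$ in base $M$. Hence any $R$ consecutive zones contain all $r$ letters.

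For $r=2$, which is all that Theorem 1 needs, the letters simply alternate. In general they form a slowed-down ruler sequence. For $r=3$ and $M=8$ they read
$$01010101\;02020202\;01010101\;02020202\ \dots$$

**Tracks and labels.** The *track* $T_c$ is the union of the zones with letter $c$. Label the points of each track $0,1,2,\dots$ modulo $N$, from left to right. Each zone has $N$ consecutive permitted lengths. By choosing lengths from left to right, we can therefore prescribe the last label of every zone.

**Track edges.** Every interval that has exactly $N$ points in some track is an edge.

**Constraint edges.** Call the zones with $R\le z<L$ *working zones*. Split them into $m$ stretches of $3R$ consecutive zones, one for each constraint.

Consider a constraint $(a,A,b,B)$. Among the last $2R$ zones of its stretch, choose $z<z'$ with $w(z)=a$ and $w(z')=b$, and with $z'-z$ as small as possible. No zone between them has letter $a$ or $b$. Let $z''$ be the last zone with letter $b$ before $z'$. It lies in the same stretch.

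Prescribe that $Z_z$ ends with the last element of $A$, and that $Z_{z''}$ ends with the predecessor of the first element of $B$. No zone receives two prescriptions. Give all zones without a prescription length $KN$.

The last $|A|$ points of $Z_z$ now have label set $A$, and the first $|B|$ points of $Z_{z'}$ have label set $B$. The *constraint edge* consists of these two end pieces and all zones between them.

This completes the construction. Every edge has at least $k$ points, so it requires $k$ witnesses. There are $(L+3)R\le7mR^2$ zones, each shorter than $MN$. Since $M\ge8$, this gives $n\le mNM^{2r}$. There are at most $n^2$ edges, and they can be listed in polynomial time.

### 3.2 A solution gives a colouring

Let $X_0,\dots,X_{r-1}$ be a solution. Give a point of $T_c$ with label $x$ the colour $(c,x)$ if $x\in X_c$, and leave it uncoloured otherwise. This uses $rk$ colours.

An interval with exactly $N$ points in $T_c$ sees each label of that track once, so it has at least $k$ witnesses. A constraint edge meets $T_a$ and $T_b$ only in its end pieces. It therefore has at least $|X_a\cap A|+|X_b\cap B|\ge k$ witnesses.

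### 3.3 Every colouring is rigid

For the rest of Section 3, let $C$ be any $k$-SCF colouring of $H$ with at most $rk$ colours. We use the following form of the nesting bounds in [2, 7, 9].

**Observation 5.** If an edge contains $k+1$ disjoint sets, each with at least $d$ colours, then the edge has at least $d+k$ colours.

*Proof.* Choose $k$ witnesses of the edge. One of the sets avoids all of them, and hence avoids their $k$ colours. ∎

Let $e_0=0$ and $e_j=1+M+\dots+M^{j-1}$. Thus $e_j<M^j$ and $e_{j+1}=M^j+e_j$. For $0\le j\le r-1$, define the *block* $Y(j,i)$, of *level* $j$, as the union of the zones $z$ with
$$iM^j\le z<(i+1)M^j+e_j,$$
provided all these zones exist. They do exist whenever $-1\le i\le L$. Blocks of level $0$ are single zones.

For an interval $S$, let $S^-$ be $S$ extended by $N$ points to the left, and let $S^+$ be $S$ extended by $N$ points to the right. All extensions used below stay within the line.

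**Lemma 6.** Let $Y$ be a block of level $j\le r-2$. Then $F^-$ is an edge for every prefix $F$ of $Y$, and $G^+$ is an edge for every suffix $G$ of $Y$, whenever these extensions exist.

*Proof.* Write $Y=Y(j,i)$. It suffices to show that the letters of the two zones adjacent to $Y$ do not occur in $Y$, since the extensions are then track edges.

Call zone $z$ *high* if $w(z)\ge j$, that is, if its last $j$ digits are odd. The least residue modulo $M^j$ with this property is $e_j$, and the greatest is $M^j-1$. So the adjacent zones $iM^j-1$ and $(i+1)M^j+e_j$ are high. Their quotients $\lfloor z/M^j\rfloor$ are $i-1$ and $i+1$, whereas every high zone inside $Y$ has quotient $i$.

A high zone has letter exactly $j$ if and only if its quotient is even. Since $i$ and $i\pm1$ have opposite parity, the claim follows. ∎

**Lemma 7.** Every block of level $j$ contains $K$ disjoint intervals, each with at least $(j+1)k$ colours.

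*Proof.* We use induction on $j$. A zone contains $K$ disjoint intervals of length $N$. Each is a track edge and so has at least $k$ colours.

Now consider $Y(j+1,p)$. For $i=pM+2t$ with $0\le t<K$, the interval $Y(j,i)^+$ lies within the zones $iM^j\le z<(i+2)M^j$, because $e_j<M^j$. These $K$ intervals are therefore disjoint and contained in $Y(j+1,p)$. Each is an edge by Lemma 6. By the induction hypothesis and Observation 5, each has at least $(j+2)k$ colours. ∎

The next lemma shows that this lower bound is exact.

**Lemma 8.** For $0\le j\le r-1$ and $-1\le i\le L$, the block $Y(j,i)$ has at most $(j+1)k$ colours.

*Proof.* We use downward induction on $j$. The case $j=r-1$ holds because there are only $rk$ colours.

Let $j\le r-2$ and $Y=Y(j,i)$. Comparing endpoints, using $e_{j+1}=M^j+e_j$, gives
$$Y^-\subseteq Y\bigl(j+1,\lfloor (i-1)/M\rfloor\bigr),\qquad Y^+\subseteq Y\bigl(j+1,\lfloor i/M\rfloor\bigr).$$
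Both new indices lie between $-1$ and $L$. By induction, each of $Y^-$ and $Y^+$ has at most $(j+2)k$ colours. Both are edges by Lemma 6. Choose a set $U$ of $k$ witnesses of $Y^-$ and a set $V$ of $k$ witnesses of $Y^+$.

Take the $2k+2$ intervals in $Y$ given by Lemma 7. Split $Y$ into a prefix $F$ and a suffix $G$, each containing $k+1$ of them. By Lemma 6 and Observation 5, $F^-$ has at least $(j+2)k$ colours. So it contains every colour of $Y^-$, which forces $U\subseteq F^-$. In the same way, $V\subseteq G^+$. Hence $U\cap V=\varnothing$.

One of the $2k+2$ intervals, say $E$, avoids $U\cup V$. It has at least $(j+1)k$ colours, and none of them belongs to $C(U)$ or $C(V)$. Counting colours gives
$$|C(E)|=(j+1)k,\qquad C(Y^-)=C(E)\cup C(U),\qquad C(Y^+)=C(E)\cup C(V).$$

Suppose a point of $Y$ has a colour outside $C(E)$. That colour lies in $C(U)$ and so occurs only once in $Y^-$. The point therefore belongs to $U$. Likewise it belongs to $V$, a contradiction. Thus $C(Y)=C(E)$. ∎

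### 3.4 A colouring gives a solution

For $0\le z<L$, call $P_z=C(Z_z)$ the *palette* of zone $z$. Lemma 8 with $j=0$ gives $|P_z|\le k$. Any $N$ consecutive points of the zone form an edge. Hence $|P_z|=k$, and any such $N$ points contain each colour of $P_z$ exactly once. In particular, every colour of the zone occurs in it at least twice. This proves:

$(*)$ *If $0\le z<L$, an edge containing all of $Z_z$ has no witness in $Z_z$.*

**Palettes depend only on letters.** Suppose that $0\le z<y<L$ and that none of the zones $z+1,\dots,y$ has letter $w(z)$. These zones, together with the last $N$ points of $Z_z$, form a track edge. By $(*)$ its witnesses lie in $Z_z$, so they carry all $k$ colours of $P_z$. Therefore $P_z\cap P_y=\varnothing$.

For $R-1\le y<L$, take the last zone of each letter among the zones $0,\dots,y$. By the previous paragraph, their $r$ palettes are pairwise disjoint, so they partition the $rk$ colours. Increasing $y$ by one replaces just one of these zones, by a zone with the same letter. The new palette must equal the old one. Thus all working zones with the same letter have the same palette.

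**Tracks are periodic.** Take $N$ consecutive points of $T_c$ lying in working zones. The interval they span is a track edge, and the rest of that interval consists of whole working zones. By $(*)$, its witnesses lie among the $N$ chosen points. There are at least $k$ witnesses, and these points use a single palette of size $k$. So exactly $k$ of the $N$ points are coloured.

Slide this window one step along the track. The point entering is coloured if and only if the point leaving is coloured, and these two points have the same label. Hence there is a $k$-element set $X_c\subseteq\mathbb Z_N$ such that a point of $T_c$ in a working zone is coloured exactly when its label lies in $X_c$.

**The constraints hold.** By $(*)$, all witnesses of the constraint edge for $(a,A,b,B)$ lie in its two end pieces. These pieces contain $|X_a\cap A|+|X_b\cap B|$ coloured points, so (1) holds. This proves Theorem 4. ∎

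## 4. Proofs of the lower bounds

Since $|X_b|=k$, a constraint of the form $(a,A,b,\mathbb Z_N\setminus A')$ says exactly that

$$|X_a\cap A|\ge|X_b\cap A'|. \tag{2}$$

### Proof of Theorem 1

The problem is clearly in NP. Take a 3-CNF formula with $\nu\ge1$ variables and $\mu\ge1$ clauses, each clause having three literal occurrences. Put
$$r=2,\qquad k=\nu+\mu,\qquad N=2\nu+3\mu .$$

Partition $\mathbb Z_N$ into $k$ arcs, called *cells*. Each variable has a cell of size two, whose elements stand for its two literals. Each clause has a cell of size three, whose elements stand for its three literal occurrences.

Impose (2), with $a=0$ and $b=1$, for the following pairs $(A,A')$:

1. $(\{x\},\{x\})$ for every $x\in\mathbb Z_N$;
2. every ordered pair of cells;
3. $(\{\ell\},\{o\})$ whenever $o$ is an occurrence of the literal $\ell$.

These constraints are admissible, because $|A|+N-|A'|\ge N-2\ge k$.

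The first family says that $X_1\subseteq X_0$, so the two sets equal a common set $X$. The second family then says that all $k$ cells contain equally many elements of $X$, and hence exactly one each. So $X$ chooses a truth assignment and one occurrence from each clause. The third family says that each chosen occurrence is of a true literal.

The system therefore has a solution exactly when the formula is satisfiable. As $r=2$ and $m=O(N^2)$, Theorem 4 produces in polynomial time an interval hypergraph with $\chi^k(H)\le2k$ exactly in that case.

It follows that the Claim implies P = NP. Conversely, if P = NP, an optimal colouring can be found in polynomial time by the usual search for an NP certificate. ∎

### Proof of Theorem 2

Consider the following *selection problem*. We are given $r,D\ge2$ and must choose $t_0,\dots,t_{r-1}\in\{0,\dots,D-1\}$. The choice must avoid a nonempty list of forbidden combinations "$t_a=\alpha$ and $t_b=\beta$", where $a\ne b$.

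We express this as an arc system with the given $k$ and with $N=kD$. The value $t_c$ is represented by the residue class
$$X_c=\{t_c,\ t_c+D,\ \dots,\ t_c+(k-1)D\}.$$

For $k=1$, every one-element set has this form. For $k\ge2$, impose (2) for all $a\ne b$ and all arcs $A,A'$ of length $D$. Residue classes satisfy these constraints. Conversely, choosing $A'$ to meet $X_b$ shows that $X_a$ meets every arc of length $D$. The $k$ cyclic distances between consecutive elements of $X_a$ are then at most $D$ and sum to $kD$. So they all equal $D$, and $X_a$ is a residue class.

For each forbidden combination, add the constraint $(a,A,b,B)$ with
$$A=\mathbb Z_N\setminus\{\alpha\},\qquad B=\{\beta+1,\dots,\beta+D-1\}.$$
For residue classes, the left side of (1) equals
$$k+1-\mathbf 1[t_a=\alpha]-\mathbf 1[t_b=\beta].$$
This is less than $k$ exactly when the forbidden combination occurs.

There are at most $2r^2N^2$ constraints, and all have $|A|+|B|\ge N\ge k$. Theorem 4 reduces the selection problem to the question whether $\chi^k(H)\le rk$, where

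$$n\le 2r^2(kD)^3(4k+4)^{2r}. \tag{3}$$

*Part 1.* Finding an $r$-clique in a graph on $D$ vertices is a selection problem: forbid every pair of equal or non-adjacent vertices. For fixed $k$, (3) gives a parameterized reduction with $q=rk$.

*Part 2.* We use the standard device of splitting a formula into about $\sqrt\mu$ groups (compare [12]). Given a 3-CNF formula with $\mu\ge2$ clauses, let $r=\lceil\sqrt\mu\,\rceil$. Repeat clauses until there are $r^2$, and split them into $r$ groups of $r$.

Let $t_c$ range over the $D=3^r$ ways to choose one literal from each clause of group $c$. Forbid two choices, for different groups, if their union contains a literal and its negation. This selection problem is solvable exactly when the formula is satisfiable.

By (3), $n\le2^{\gamma r}$ for a constant $\gamma$ depending only on $k$, and the reduction takes time $2^{O(r)}$. Since $r^2\le4\mu$, an algorithm running in time $O(n^{\varepsilon\log_2n})$ would decide satisfiability in time
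$$2^{O(\sqrt\mu)}+O\bigl(2^{4\varepsilon\gamma^2\mu}\bigr).$$
For $\varepsilon=\delta/(4\gamma^2)$, this contradicts ETH. ∎

## 5. The matching upper bound

The following algorithm is due to Cheilaris, Gargano, Rescigno and Smorodinsky [1, 2]. The bound on the number of colours is the standard halving argument [7, 8, 9]. We include the proof for completeness.

**Proposition 9.** One can find a $k$-SCF colouring with $q\le n$ colours, or determine that none exists, in time $(n+1)^{2q+O(1)}$. An optimal colouring can be found in time $n^{O(k\log n)}$.

*Proof.* Scan the points from left to right. Let the *state* of a coloured prefix record the last two positions of each colour, with $0$ for a missing position. There are at most $(n+1)^{2q}$ states.

The state determines how many witnesses each edge ending at the current point has. Together with the colour of the next point, it also determines the next state. So we can maintain the set of states reachable without violating an edge, keeping one coloured prefix for each.

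For the second assertion, try $q=0,1,2,\dots$ in turn. It suffices to show that $\chi^k(H)\le k(\lfloor\log_2n\rfloor+1)$. Give the middle $\min\{k,n\}$ points distinct colours used nowhere else. Colour the two sides recursively from one common set of further colours. Each side has at most $n/2$ points, which gives the stated number of colours.

An interval meeting both sides has the $k$ middle points as witnesses. Any other interval $I$ consists of $t\ge0$ middle points and a possibly empty interval $I'$ on one side. By induction it has at least $t+\min\{|I'|,k\}\ge\min\{|I|,k\}$ witnesses. ∎

The Claim should therefore be replaced by three statements. The problem is polynomial for a fixed number of colours. For each fixed $k$, it is solvable in time $n^{O(\log n)}$, and under ETH this exponent is optimal up to a constant factor. With $k$ in the input, it is NP-complete.
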